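\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\textnormal{Id}}
\newcommand{\re}{\textnormal{Re}\,}
\newcommand{\im}{\textnormal{Im}\,}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Symplectic universality of the sine-Gordon equation\\ and the limits of middle dimensional rigidity}
\author{Claude}
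\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known rigidity theorems for semilinear wave equations come from Kuksin's approximation of the flow by finite dimensional symplectomorphisms. We prove the converse of this approximation for one fixed autonomous equation, the sine-Gordon equation on a square or a cube. Near suitable smooth initial data, its flow approximates any given symplectomorphism of finitely many modes. The approximation is uniform on a whole ball of the phase space, of any radius, and holds at all large times. No force, parameter or rescaling is used. Hence a squeezing problem for the low modes can be solved by the equation if and only if it can be solved by a finite dimensional symplectomorphism. In particular, middle dimensional volume non-squeezing fails for this equation, and so does non-squeezing in the energy space.
\end{abstract}

\section{Introduction}

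Let $\phi$ be a symplectomorphism of $\C^n$, and call the projection of a set to the first $k$ complex coordinates its shadow. By Gromov's theorem \cite{Gr}, for $k=1$ the shadow of the image of a ball of radius $R$ has area at least $\pi R^2$. The middle dimensional problem asks what can be said for $1<k<n$.

Guth \cite{Gu} showed that a long thin cylinder can be given a four dimensional shadow whose size does not depend on the length; see \cite{HK,PV} for the sequel. Abbondandolo and Matveyev \cite{AMv} showed that the shadow of a ball can have arbitrarily small volume. On the rigid side, the volume inequality holds for maps close to linear ones \cite{AB}. Bustillo \cite{Bu} bounded from below Viterbo's capacity of the shadow of a coisotropic cylinder under sub-quadratic Hamiltonian flows.

\paragraph{Hamiltonian PDEs.} Kuksin \cite{Ku} observed that the flows of many semilinear equations are, up to a linear map, limits of finite dimensional symplectomorphisms. He deduced that they cannot squeeze a ball, whatever its centre. Non-squeezing has since been proved for many other equations, for example in \cite{Bo,CKSTT,Me,KVZ}, and Bustillo carried his theorem over to the nonlinear string in the same way. For general symplectomorphisms of a Hilbert space, non-squeezing holds if the image of the ball is convex and the derivatives are bounded \cite{AMj}, but Abbondandolo \cite{Ab} has recently shown that it fails without further assumptions.

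These results do not say how much of the rigidity of a given equation has been found. The flow of a PDE is a very special family of symplectic maps, and the counterexamples of \cite{Gu,AMv} are elaborate constructions. One might therefore hope that the flow obeys middle dimensional inequalities that are false for general symplectomorphisms. We show that for the sine-Gordon equation in two or three dimensions it does not.

Let $d\in\{2,3\}$ and $Q=(0,\pi)^d$, and consider
\begin{equation}\label{eq:sg}
u_{tt}-\Delta u+\sin u=0\quad\text{in }\R\times Q,\qquad u=0\quad\text{on }\R\times\partial Q .
\end{equation}
For $j\in\{1,2,\dots\}^d$ put $s_j(x)=\prod_r\sin(j_rx_r)$ and $e_j=(2/\pi)^{d/2}s_j$. Write
$$u=\sum_j|j|^{-1/2}q_je_j,\qquad u_t=\sum_j|j|^{1/2}p_je_j .$$
The phase space is the real Hilbert space $E$ of square summable sequences $z=(q_j,p_j)_j$, with the form $\sum dq_j\wedge dp_j$. It is the Dirichlet version of $H^{1/2}\times H^{-1/2}$. Denote by $B_R$ its closed ball of radius $R$ about $0$, by $E_k$ the span of the modes with $|j|\le k$, and by $\Pi_k$ the orthogonal projection onto $E_k$. Let $\Phi^t$ be the flow of \eqref{eq:sg} on $E$, and let $S_t$ be the flow of the linear wave equation, which consists of isometries. The flow recentred at $w\in E$ is
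$$\Psi^T_w(z)=S_{-T}\Phi^T(w+z)-w .$$

Convergence of maps $E\to E$ will always mean uniform convergence on bounded sets, in the norm of $E$. Let $\cK$ be the closure of the set of maps $\phi\times\id$, where $k$ is arbitrary, $\phi$ is a smooth symplectomorphism of $E_k$, and $\id$ acts on the remaining modes. Kuksin's argument gives $\Psi^T_w\in\cK$. Our main result is the converse. We call $w$ \emph{finite} if it has finitely many non-zero modes.

\begin{thm}[Universality theorem]\label{thm:main}
The closure of $\{\Psi_w^T: T>0,\ w\in E\}$ equals $\cK$. More precisely, let $\Psi\in\cK$ and $R,\delta>0$. There is $T_0$ such that for every $T\ge T_0$ and every $k$ there is a finite $w$ with $\Pi_kw=0$ and
$$\|\Psi^T_w(z)-\Psi(z)\|<\delta\qquad\text{for all }z\in B_R .$$
\end{thm}

The linear flow can be absorbed on the low modes. For every symplectomorphism $\phi$ of $E_k$, all $R,\delta>0$ and all large $T$, there is a finite $w$ with $\Pi_kw=0$ and
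\begin{equation}\label{eq:low}
\|\Pi_k\Phi^T(w+z)-\phi(\Pi_kz)\|<\delta\qquad\text{for all }z\in B_R .
\end{equation}
Thus one high frequency wave, added to all the initial data in the ball, makes their low modes undergo the map $\phi$. This reduces the squeezing problem for \eqref{eq:sg} to finite dimensions, with no loss in either direction.

\begin{cor}\label{cor:criterion}
Let $C\subset E$ be weakly compact, for instance a closed ball, and let $O\subset E_k$ be open. The following are equivalent.
\begin{enumerate}
\item There are $T>0$ and $w\in E$ with $\Pi_k\Phi^T(w+C)\subset O$.
\item There are $N\ge k$ and a symplectomorphism $\phi$ of $E_N$ with $\Pi_k\phi(\Pi_NC)\subset O$.
\item For every large $T$ there is a finite $w$ with $\Pi_k\Phi^T(w+C)\subset O$.
\end{enumerate}
\end{cor}

The implication from 1 to 2, together with Gromov's theorem, is Kuksin's non-squeezing. The implication from 2 to 3 says that stabilized symplectic embeddings, such as those of \cite{Gu,HK}, occur in the flow of \eqref{eq:sg}. We single out two consequences.

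\begin{cor}\label{cor:volume}
Suppose that $\dim E_k\ge4$, and let $R,\delta>0$. For every large $T$ there is a finite $w$ with
$$\Vol\big(\Pi_k\Phi^T(w+B_R)\big)<\delta .$$
\end{cor}

\begin{cor}\label{cor:energy}
Let $C\subset E$ be compact, for instance a closed ball of the energy space $H^1_0\times L^2$, and fix $k$ and $\delta>0$. For every large $T$ there is a finite $w$ with $\Pi_k\Phi^T(w+C)\subset B_\delta$.
\end{cor}

So all the solutions starting in a ball of the energy space can empty their low modes at the same moment, which is impossible for a ball of $E$. Squeezing in smoother norms was first studied by Kuksin in \cite{Ku2}.

\begin{rem}
The centre $w$ is in general very large in $E$, and we give no estimate for it or for $T_0$. The theorem concerns bounded sets, so it does not apply to the unbounded cylinders of \cite{Bu}. It also leaves out $d=1$, where the equation is integrable and the resonances of Section \ref{sec:waves} do not exist.
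\end{rem}

The proof has two parts. In Section \ref{sec:waves} we use resonant triples of high frequency waves to turn \eqref{eq:sg} into the equation $u_{tt}-\Delta u+\epsilon\sin(u+\psi)=0$, where $\psi(t,x)$ is a trigonometric polynomial of our choice. Since $\epsilon$ does not depend on the frequencies of $\psi$, this phase can serve as a control over times of order $1/\epsilon$. In Section \ref{sec:lie} we show that the resulting control system generates all of $\cK$. The difficulty there is that the available Hamiltonians are local and periodic in $u$, and that all errors must be small on a whole ball of $E$. We use the wave propagator to turn Poisson brackets into products, and then recover functions of finitely many modes from $e^{iu}$.

Several ingredients are borrowed. Computing weak limits of nonlinear functions of resonant waves is standard in nonlinear geometric optics \cite{JMR}. Generating new directions by brackets is the method of geometric control theory, used for PDEs by Agrachev and Sarychev \cite{AS}. In finite dimensions, the generation of Hamiltonian maps by special families was studied by Turaev \cite{Tu} and by Berger and Turaev \cite{BT}. Section \ref{sec:cyl} uses an inf-convolution in the spirit of \cite{LL}. The word universality is taken from Tao \cite{Ta}, who embeds given flows in wave equations by choosing the potential. Here the equation is fixed.

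\section{Finite dimensional approximation}

Put $J(q,p)=(p,-q)$, so that the Hamiltonian vector field of $h$ is $J\nabla h$ and $S_t$ acts on the $j$-th plane as $e^{t|j|J}$. Let $U:E\to L^2(Q)$ be the map $z\mapsto u$, and put $U_t=US_t$. Then
\begin{equation}\label{eq:tail}
\|U_t\|\le1,\qquad \|U_t-U_t\Pi_k\|\le k^{-1/2}.
\end{equation}
In particular $U$ is compact. The odd periodic extension of $Uz$ lies in $H^{1/2}(\T^d)$, so $U$ is also bounded from $E$ to $L^3(Q)$.

\subsection{Convergence of flows}

A vector field $X(t,z)$ on $[0,T]\times E$ is called \emph{$C$-tame} if it is measurable in $t$, bounded by $C$, and $C$-Lipschitz in $z$.

\begin{lem}\label{lem:stab}
Let $X$ be $C$-tame. The time $T$ maps of $X_n$ converge to that of $X$ in each of the following cases.
\begin{enumerate}
\item The $X_n$ are $C$-tame and, for all $a<b$, $\int_a^b(X_n-X)(t,z)\,dt\to0$ uniformly for $z$ in bounded sets.
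\item Each $X_n$ is tame with some constant, and $X_n\to X$ uniformly on bounded subsets of $[0,T]\times E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y_n,y$ be the solutions starting at a point of $B_R$. The curve $y$ is $C$-Lipschitz and stays in $B_{R+CT}$. In case 1,
$$\|y_n(t)-y(t)\|\le C\int_0^t\|y_n-y\|\,ds+\Big\|\int_0^t(X_n-X)(s,y(s))\,ds\Big\| .$$
Cut $[0,T]$ into $m$ equal intervals and freeze $y$ on each. The last term is then at most $2C(CT+1)T/m+o(1)$, uniformly in $t$ and in the initial point. Gronwall's lemma concludes. In case 2 write instead $X_n(y_n)-X(y)=(X_n-X)(y_n)+X(y_n)-X(y)$, and apply Gronwall's lemma for as long as $y_n$ stays in $B_{R+CT+1}$.
\end{proof}

\subsection{The modulated equation}

For a bounded measurable $V:(0,T)\times Q\to\C$, let $\Psi^T[V]$ be the time $T$ map of the tame field
$$X_V(t,z)=JU_t^*\,\im\big(V(t,\cdot)\,e^{iU_tz}\big).$$
Duhamel's formula for \eqref{eq:sg} says that $y(t)=\Psi_w^t(z)$ solves $\dot y=JU_t^*\sin(U_tw+U_ty)$. This defines the flow $\Phi^t$ on all of $E$ and shows that
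\begin{equation}\label{eq:centre}
\Psi^T_w=\Psi^T[e^{i\theta_w}],\qquad\text{where }\theta_w(t,\cdot)=U_tw .
\end{equation}

The first part of the next lemma is Kuksin's approximation \cite{Ku}.

\begin{lem}\label{lem:weak}
\begin{enumerate}
\item Every $\Psi^T_w$ belongs to $\cK$.
\item If $|V_n|\le1$ and $V_n\to V$ weak-$*$ in $L^\infty((0,T)\times Q)$, then $\Psi^T[V_n]\to\Psi^T[V]$.
\end{enumerate}
\end{lem}

\begin{proof}
The Hamiltonian $-\int_Q\cos(U_tw+U_t\Pi_kz)\,dx$ generates maps of the form $\phi\times\id$, with $\phi$ a symplectomorphism of $E_k$. By \eqref{eq:tail} its vector field converges to that of $\Psi^T_w$ as $k\to\infty$, uniformly on bounded sets. Lemma \ref{lem:stab} gives 1.

For 2, the operator $\mathcal U:E\to L^2((0,T)\times Q)$, $z\mapsto(U_tz)_t$, is compact by \eqref{eq:tail}. We have
$$\int_a^b(X_{V_n}-X_V)(t,z)\,dt=J\,\mathcal U^*\Big(1_{[a,b]}\,\im\big((V_n-V)e^{i\mathcal Uz}\big)\Big).$$
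This tends to $0$ for each $z$, because $\mathcal U^*$ is compact. The convergence is uniform on $B_R$, because $\{e^{i\mathcal Uz}:z\in B_R\}$ is precompact in $L^2$. Apply Lemma \ref{lem:stab}.
\end{proof}

\section{High frequency waves as a control}\label{sec:waves}

\subsection{Resonant triples}

Let
$$\cV=\bigcap_k\ \overline{\{e^{i\theta_w}: w\text{ finite},\ \Pi_kw=0\}},$$
where the closure is taken in the weak-$*$ topology of the unit ball of $L^\infty(\R\times Q)$. This topology is metrizable. Each set under the bar is a group for multiplication, and multiplication is separately continuous. Hence \emph{$\cV$ is closed under products}.

The functions $\theta_w$ with $w$ finite are the finite sums of standing waves $A\cos(|j|t-\alpha)s_j(x)$. We compute weak limits with the following consequence of the Riemann--Lebesgue lemma and the Weierstrass theorem. Let $\Lambda_\ell:\R^{1+d}\to\R^m$ be linear maps such that the covector $n\cdot\Lambda_\ell$ tends to infinity for every $n\in\Z^m\setminus\{0\}$. Then, for bounded continuous $F$ on $\T^m\times\R^{1+d}$,
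\begin{equation}\label{eq:RL}
F(\Lambda_\ell(t,x),t,x)\longrightarrow\E\,F(\cdot,t,x)\qquad\text{weak-}*,
\end{equation}
where $\E$ is the average over $\T^m$.

\begin{prop}\label{prop:phase}
Let $c_1,\dots,c_m\in\R$ and $\delta>0$. There is $\epsilon_0>0$ with the following property. For every $\epsilon\in(0,\epsilon_0]$ and every function
\begin{equation}\label{eq:psi}
\psi(t,x)=\sum_{\nu=1}^mc_\nu\cos(\tau_\nu t+\alpha_\nu)\,s_{\xi_\nu}(x),\qquad\tau_\nu,\alpha_\nu\in\R,\quad\xi_\nu\in\{1,2,\dots\}^d,
\end{equation}
there is $V\in\cV$ with $\|V-\epsilon e^{i\psi}\|_\infty\le\delta\epsilon$.
\end{prop}

\begin{proof}
First take the single wave $A\cos(|j|t)s_j$ with $j=(\ell,\dots,\ell)$, and let $\ell\to\infty$. By \eqref{eq:RL}, $\cV$ contains the constant $\E\,e^{iAY_1}$, where
$$Y_1=\cos a\prod_{r=1}^d\sin b_r$$
with independent uniform angles $a,b_r$. The law of $Y_1$ is symmetric, with variance $2^{-d-1}$. These constants therefore fill an interval $[1-\eta,1]$, and by taking powers we see that $\cV$ contains every constant in $(0,1]$.

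Now fix $\tau,\alpha,\xi$. Since the cosine is even, we may assume $\tau\ge0$. Put
$$n_\ell=\Big\lceil\frac{(d-1)\ell^2}{2(\tau+\xi_1)}\Big\rceil,\qquad j=(n_\ell,\ell,\dots,\ell),\qquad j'=(\ell^5,\ell^2,\dots,\ell^2),\qquad j''=j+j'+\xi .$$
Expanding the square roots gives
$$|j|=n_\ell+\tau+\xi_1+o(1),\qquad|j'|=\ell^5+o(1),\qquad|j''|=\ell^5+n_\ell+\xi_1+o(1).$$
Thus $|j|+|j'|-|j''|\to\tau$. Consider the waves
$$\theta_\ell=A\big(\cos(|j|t)s_j+\cos(|j'|t)s_{j'}+\cos(|j''|t-\alpha)s_{j''}\big).$$
The $2d+2$ phases $|j|t$, $|j'|t$, $j_rx_r$, $j_r'x_r$ satisfy the hypothesis of \eqref{eq:RL}. Indeed, in each variable the first frequency tends to infinity, and so does the ratio of the second to the first. Hence $\cV$ contains
$$V_A(t,x)=\E\,e^{iA(Y_1+Y_2+Y_3)},$$
where $Y_2$ is an independent copy of $Y_1$, with angles $a',b'_r$, and
$$Y_3=\cos(a+a'-\tau t-\alpha)\prod_r\sin(b_r+b_r'+\xi_rx_r).$$

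The three variables are pairwise independent and have the same symmetric law. So their sum has mean $0$, variance $3\cdot2^{-d-1}$, and third moment $6\,\E\,Y_1Y_2Y_3$. From
$$\E\cos a\cos a'\cos(a+a'-y)=\tfrac14\cos y,\qquad\E\sin b\sin b'\sin(b+b'+y)=-\tfrac14\sin y$$
we obtain, with $\kappa=3\cdot2^{-d-2}$,
$$V_A=\exp\Big(-\kappa A^2+i\big(-\tfrac14\big)^{d+1}A^3\cos(\tau t+\alpha)s_\xi(x)+O(A^4)\Big)\qquad\text{as }A\to0 .$$
The error is uniform in $t,x,\tau,\alpha,\xi$, because $|Y_1+Y_2+Y_3|\le3$.

Given $N$, define $A_\nu\in\R$ by $N(-\frac14)^{d+1}A_\nu^3=c_\nu$. Form $V_{A_\nu}$ with the parameters $\tau_\nu,\alpha_\nu,\xi_\nu$. Then $\cV$ contains
$$\prod_\nu V_{A_\nu}^N=\epsilon_0\exp\big(i\psi+O(N^{-1/3})\big),\qquad\epsilon_0=\exp\Big(-\kappa N\sum_\nu A_\nu^2\Big).$$
Fix $N$ large in terms of $\delta$ and the $c_\nu$, and multiply by the constant $\epsilon/\epsilon_0\in\cV$.
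\end{proof}

\subsection{Averaging}

Let $\G$ be the closure of $\{S_t\}$ in the product of the rotation groups of the planes $(q_j,p_j)$. It is a compact abelian group acting on $E$ by isometries, and we denote its Haar probability measure by $dg$. By \eqref{eq:tail}, the map $g\mapsto Ug$ is continuous in operator norm.

For a bounded measurable function $W$ on $(0,L)\times\G\times Q$, define the tame field
$$\bar X_W(s,z)=\int_\G J(Ug)^*\,\im\big(W(s,g,\cdot)\,e^{iUgz}\big)\,dg .$$
Let $\cP$ be the closure of the set of time $L$ maps of the fields $\bar X_{e^{i\psi}}$, where $L>0$ and $\psi$ is real and measurable. These are the maps that can be reached with the control $\psi$.

\begin{prop}\label{prop:average}
The second assertion of Theorem \ref{thm:main} holds for every $\Psi\in\cP$.
\end{prop}

\begin{proof}
We may assume that $\Psi$ is the time $L$ map of $\bar X_{e^{i\psi}}$, with $\psi$ bounded. Note that
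$$\|\bar X_{e^{i\psi}}(s,z)-\bar X_{e^{i\psi'}}(s,z)\|\le\|\psi(s)-\psi'(s)\|_{L^2(\G\times Q)} .$$
By Lemma \ref{lem:stab} and density in $L^2$, we may further assume that $\psi$ is a finite sum of terms
$$c\,\re\big(e^{i\alpha}e^{2\pi ins/L}\chi(g)\big)\,s_\xi(x),$$
where $n\in\Z$ and $\chi$ is a character of $\G$. For such a character, $\chi(S_t)=e^{i\mu t}$ with $\mu\in\R$, and $\mu\neq0$ unless $\chi$ is trivial.

Given $T$, put $\epsilon=L/T$ and $\psi_T(t,x)=\psi(\epsilon t,S_t,x)$. This function has the form \eqref{eq:psi}, with amplitudes $c_\nu$ that do not depend on $T$. In the slow time $s=\epsilon t$, the map $\Psi^T[\epsilon e^{i\psi_T}]$ is the time $L$ map of the field $F_z(s,S_{s/\epsilon})$, where
$$F_z(s,g)=J(Ug)^*\sin\big(Ugz+\psi(s,g,\cdot)\big).$$
For every continuous $F:[0,L]\times\G\to E$,
$$\int_a^bF(s,S_{s/\epsilon})\,ds\longrightarrow\int_a^b\!\!\int_\G F(s,g)\,dg\,ds\qquad\text{as }\epsilon\to0 .$$
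It suffices to check this on products of a function of $s$, a character and a vector, and there it is the Riemann--Lebesgue lemma. The family $\{F_z\}$ with $z$ in a ball is compact for the sup norm, because $F_z(s,g)$ is jointly continuous when the ball carries its weak topology. So the convergence is uniform over this family, and Lemma \ref{lem:stab} gives $\Psi^T[\epsilon e^{i\psi_T}]\to\Psi$ as $T\to\infty$.

Let $\delta'>0$. For all large $T$, Proposition \ref{prop:phase} provides $V\in\cV$ with $\|V-\epsilon e^{i\psi_T}\|_\infty\le\delta'\epsilon$. The field of $\epsilon e^{i\psi_T}$ is $\epsilon$-Lipschitz, so Gronwall's lemma yields
$$\|\Psi^T[V](z)-\Psi^T[\epsilon e^{i\psi_T}](z)\|\le\delta'\pi^{d/2}Le^{L}\qquad\text{for all }z\in E .$$
Choose $\delta'$ small and then $T_0$ large. For each $T\ge T_0$ and each $k$, the definition of $\cV$, Lemma \ref{lem:weak} and \eqref{eq:centre} show that $\Psi^T[V]$ is a limit of maps $\Psi^T_w$ with $w$ finite and $\Pi_kw=0$.
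\end{proof}

\section{The maps generated by the control}\label{sec:lie}

It remains to prove that $\cK\subset\cP$. The elements of $\cP$ are bounded and uniformly continuous on bounded sets, and controls can be concatenated. Hence $\cP$ is closed under composition.

\subsection{Admissible Hamiltonians}

Let $\cH$ be the space of real $C^1$ functions on $E$ whose gradient is bounded and Lipschitz. Let $\g$ be the set of $h\in\cH$ whose Hamiltonian flow lies in $\cP$ at every real time. We write $\g_\C$ for the set of complex functions with real and imaginary parts in $\g$. The Poisson bracket $\{h,h'\}=\langle\nabla h,J\nabla h'\rangle$ is extended bilinearly. For a bounded Borel function $V:Q\to\C$ and $\sigma=\pm1$, put
$$F^\sigma_V(z)=\int_QV(x)\,e^{i\sigma Uz(x)}\,dx .$$
These functions are bounded and have bounded gradients. Their Hessians are bounded and Lipschitz, by H\"older's inequality and the boundedness of $U:E\to L^3$. The same properties then hold for their finite products.

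\begin{lem}\label{lem:lie}
\begin{enumerate}
\item $\g$ is a vector space. It is closed in $\cH$ for uniform convergence of gradients on bounded sets.
\item If $h,h'\in\g$ have bounded Lipschitz Hessians, then $\{h,h'\}\in\g$.
\item $F_V^\sigma\circ S_t\in\g_\C$ for all $V$, $\sigma$ and $t$.
\end{enumerate}
\end{lem}

\begin{proof}
By case 1 of Lemma \ref{lem:stab}, a rapid alternation of two flows converges to the flow of the mean of the two fields. This gives sums, and scalar multiples are changes of time. Closedness is case 2 of the same lemma.

For 2, the commutator of the two time $s$ maps, taken in a suitable order, is $\id+s^2J\nabla\{h,h'\}+O(s^3)$, uniformly on $E$. Take $s=\sqrt{t/n}$. The $n$-th power of this commutator converges to the time $t$ map of $\{h,h'\}\in\cH$, as in Euler's scheme. The opposite order gives negative times.

For 3, let $W(g,x)$ be bounded and measurable. The field $\bar X_W$ has the Hamiltonian
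$$h_W=-\re\int_\G F^{+}_{W(g,\cdot)}\circ g\ dg .$$
If $|W|\le1$, then $W=\frac12(e^{i\psi_+}+e^{i\psi_-})$ with $\psi_\pm=\arg W\pm\arccos|W|$. Alternating these two controls shows that the forward flow of $h_W$ lies in $\cP$. The same applies to $-W$. So $h_W\in\g$, and by scaling this holds for all bounded $W$. Now take $W(g,x)=V(x)\beta(g)$, where $\beta$ is a bounded probability density concentrating at $S_t$. Since $g\mapsto Ug$ is norm continuous, part 1 gives $\re F_V^+\circ S_t\in\g$. Finally, replace $V$ by $iV$ and take complex conjugates.
\end{proof}

\subsection{From brackets to products}

Let $D_t$ and $N_t$ be the operators $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ on $L^2(Q)$, with Dirichlet and with Neumann conditions. A computation on each mode gives
\begin{equation}\label{eq:prop}
U_tJU^*=-D_t,\qquad\|N_t-tP_0\|\le1,
\end{equation}
where $P_0$ is the orthogonal projection onto the constants. For $d\le3$ the kernels of these operators are measures, which we write as $D_t(dx,y)\,dy$ and $N_t(dx,y)\,dy$. They satisfy $|D_t|\le N_t$, and both marginals of $N_t$ equal $t$ times Lebesgue measure. These facts are recalled in Appendix \ref{app:kernel}, where we also prove the following lemma.

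\begin{lem}\label{lem:kernel}
Let $t>\pi\sqrt d$, let $x_1,\dots,x_n\in Q$ be distinct, and let $\sigma_1,\dots,\sigma_n\in\{\pm1\}$. Then $N_t(\cdot,x_1)$ is absolutely continuous with respect to $\big|\sum_a\sigma_aD_t(\cdot,x_a)\big|$.
\end{lem}

\begin{prop}\label{prop:products}
Every finite product of functions $F^\sigma_V$ belongs to $\g_\C$.
\end{prop}

\begin{proof}
We use induction on the number of factors. One factor is covered by Lemma \ref{lem:lie}. Assume the statement for $n$ factors, and fix signs $\sigma_0,\dots,\sigma_n$ and a time $t>\pi\sqrt d$.

Consider complex measures $\mu$ on $Q^{n+1}$ such that each of the $n+1$ marginals of $|\mu|$ has a bounded density. For such a measure put
$$A_\mu(z)=\int\exp\Big(i\sigma_0U_tz(x_0)+i\sum_{a=1}^n\sigma_aUz(x_a)\Big)\,d\mu(x_0,\dots,x_n).$$
By the Cauchy--Schwarz inequality, $A_\mu$ has a bounded Lipschitz gradient, and for bounded Borel $K$
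\begin{equation}\label{eq:CS}
\sup_E\|\nabla A_{K\mu}\|\le C_\mu\|K\|_{L^2(|\mu|)} .
\end{equation}
Two measures of this kind are
$$\Gamma=\sum_{a=1}^n\sigma_aD_t(dx_0,x_a)\,dx_1\cdots dx_n,\qquad\Gamma'=N_t(dx_0,x_1)\,dx_1\cdots dx_n .$$

Write $F_a=F^{\sigma_a}_{V_a}$ and $\mathbf V=V_0\otimes\dots\otimes V_n$. The Leibniz rule and \eqref{eq:prop} give
$$\{F_0\circ S_t,\ F_1\cdots F_n\}=\sigma_0A_{\mathbf V\Gamma}.$$
By the induction hypothesis and Lemma \ref{lem:lie}, this function is in $\g_\C$. The tensor products $\mathbf V$ span a dense subspace of $L^2(|\Gamma|)$. So \eqref{eq:CS} shows that $A_{K\Gamma}\in\g_\C$ for every bounded Borel $K$.

By Lemma \ref{lem:kernel} and Fubini's theorem, $\mathbf V\Gamma'=K\Gamma$ for some $K\in L^1(|\Gamma|)$. Truncate $K$ to the set $\{|K|\le m\}$, apply \eqref{eq:CS} with $\mu=\Gamma'$, and let $m\to\infty$. We find that $\g_\C$ contains
$$t^{-1}A_{\mathbf V\Gamma'}(z)=\Big(\int_QV_0e^{i\sigma_0U_tz}\cdot t^{-1}N_t\big(V_1e^{i\sigma_1Uz}\big)\,dx\Big)\,F_2(z)\cdots F_n(z).$$

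Since $\G$ is a compact group, we can let $t\to\infty$ along a sequence on which $S_t$ tends to the identity of $\G$. Then $U_t\to U$ in operator norm, and $t^{-1}N_t\to P_0$ in operator norm by \eqref{eq:prop}. The gradients of the functions above therefore converge, uniformly on bounded sets, to the gradient of $\pi^{-d}F_0F_1\cdots F_n$. So this product is in $\g_\C$.
\end{proof}

The functions $F_V^\sigma$ have bounded range, and polynomials are $C^1$ dense on compact sets. Consequently
\begin{equation}\label{eq:smooth}
\Theta(\re F^+_{V_1},\dots,\re F^+_{V_m})\in\g\qquad\text{for every smooth }\Theta:\R^m\to\R .
\end{equation}

\subsection{Functions of finitely many modes}\label{sec:cyl}

Put
$$\varrho(v)=\int_Q(1-\cos Uv)\,dx,\qquad v\in E .$$
This function is weakly continuous on balls, and it vanishes only at $v=0$ (Appendix \ref{app:integer}). Balls are weakly compact. Hence, given $k$, $r$ and $\eta>0$, there is $c>0$ such that
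\begin{equation}\label{eq:inj}
\|v\|\le r\ \text{ and }\ \varrho(v)\le c\quad\text{imply}\quad\|\Pi_kv\|\le\eta .
\end{equation}

\begin{prop}\label{prop:cyl}
If $H=H_0\circ\Pi_k$ with $H_0\in C_c^\infty(E_k)$, then $H\in\g$.
\end{prop}

\begin{proof}
Fix $R$. By Lemma \ref{lem:lie} it is enough to approximate $\nabla H$, uniformly on $B_R$, by gradients of elements of $\g$. For $0<\eta\le1$ and $\Lambda>0$ put
$$L(z,y)=H(y)+\eta\|y\|^2+\Lambda\varrho(z-y),\qquad L_*(z)=\inf_{y\in E}L(z,y).$$
Let $z\in B_R$ and $0<\kappa\le1$. Call $y$ \emph{good for $z$} if $L(z,y)\le L_*(z)+\kappa$. Since $L_*(z)\le L(z,z)$, a good $y$ satisfies
$$\eta\|y\|^2+\Lambda\varrho(z-y)\le C_0:=2\sup|H|+R^2+1 .$$
Thus $\|y\|\le\sqrt{C_0/\eta}$. By \eqref{eq:inj} we can fix $\Lambda$, depending on $\eta$ but not on $\kappa$, so large that also $\|\Pi_k(z-y)\|\le\eta$.

Let $C_1$ be a Lipschitz constant for $\nabla_yL$ in $y$. One step of gradient descent lowers $L$ by at least $\|\nabla_yL\|^2/2C_1$. So $\|\nabla_yL(z,y)\|\le\sqrt{2C_1\kappa}$ for good $y$. Moreover
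$$\nabla_zL(z,y)=\nabla H(y)+2\eta y-\nabla_yL(z,y).$$
Hence, for $y$ good for $z$,
\begin{equation}\label{eq:good}
\|\nabla_zL(z,y)-\nabla H(z)\|\le\eta\,\mathrm{Lip}(\nabla H_0)+2\sqrt{C_0\eta}+\sqrt{2C_1\kappa}.
\end{equation}
The right hand side is as small as we like if we choose first $\eta$ and then $\kappa$.

Next, $|L(z,y)-L(z',y)|\le\Lambda\pi^{d/2}\|Uz-Uz'\|_{L^2}$, and $UB_R$ is totally bounded. So there are $y_1,\dots,y_m$ such that $\min_aL(z,y_a)\le L_*(z)+\kappa/2$ for all $z\in B_R$. Each $L(\cdot,y_a)$ is a constant minus $\Lambda\,\re F^+_V$, with $V=e^{-iUy_a}$. By \eqref{eq:smooth},
$$h_\beta=-\beta^{-1}\log\sum_{a=1}^me^{-\beta L(\cdot,y_a)}\in\g\qquad\text{for all }\beta>0 .$$
The gradient $\nabla h_\beta(z)$ is a convex combination of the vectors $\nabla_zL(z,y_a)$, which have norm at most $\Lambda\pi^{d/2}$. The points $y_a$ that are not good for $z$ have total weight at most $me^{-\beta\kappa/2}$. Taking $\beta$ large and using \eqref{eq:good} finishes the proof.
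\end{proof}

\subsection{Proof of the main results}

We use the extension after restriction principle \cite{Sc}. A symplectic embedding into $\R^{2n}$ of a neighbourhood of a closed ball agrees, on that ball, with the time one map of a compactly supported Hamiltonian.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi$ be a symplectomorphism of $E_k$. On any given ball it is the time one map of a compactly supported Hamiltonian $H_t$. Approximate $H_t$ by Hamiltonians that are piecewise constant in $t$. Proposition \ref{prop:cyl} and Lemma \ref{lem:stab} then give $\phi\times\id\in\cP$. Thus $\cK\subset\cP$, and Proposition \ref{prop:average} proves the second assertion. The first follows from it and Lemma \ref{lem:weak}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:low}]
If $\Pi_kw=0$, then $\Pi_k\Phi^T(w+z)=S_T\Pi_k\Psi_w^T(z)$. Choose unitary maps $g_1,\dots,g_m$ of $E_k$ such that, for every $T$, some $S_Tg_a^{-1}$ moves the points of $\phi(\Pi_kB_R)$ by less than $\delta/2$. Apply Theorem \ref{thm:main}, with error $\delta/2$, to each of the maps $(g_a^{-1}\phi)\times\id$, and take the largest of the $m$ times $T_0$.
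\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
Clearly 3 implies 1. If 2 holds, then $\Pi_k\phi(\Pi_NC)$ is a compact subset of $O$, and \eqref{eq:low} for $E_N$ gives 3.

Suppose that 1 holds. By Lemma \ref{lem:weak}, $\Psi^T_w$ is a limit of maps $\phi_N\times\id$, where $\phi_N$ is a symplectomorphism of $E_N$ and $N\ge k$. So $z\mapsto\Pi_k\Phi^T(w+z)$ is a uniform limit on $C$ of the weakly continuous maps
$$z\mapsto\Pi_kS_T\big(\Pi_Nw+\phi_N(\Pi_Nz)\big).$$
Its image is therefore a compact subset of $O$, and 2 holds with $\phi=S_T(\Pi_Nw+\phi_N)$ for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:volume}]
Choose $N$ with $E_N\neq E_k$, $N>k$. Theorem 2 of \cite{AMv} states that if $2\le m\le n-1$, then the unit ball of $\C^n$ has symplectic embeddings into $\C^n$ whose projections to $\C^m$ have arbitrarily small volume. By scaling and extension after restriction, there is a symplectomorphism $\phi$ of $E_N$ such that the compact set $\Pi_k\phi(\Pi_NB_R)$ has volume less than $\delta$. Apply Corollary \ref{cor:criterion} to an open neighbourhood $O$ of this set with volume less than $\delta$.
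\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:energy}]
Choose $M\ge k$ with $\|z-\Pi_Mz\|<\delta$ on $C$. For large $N$, some unitary map $\phi$ of $E_N$ exchanges $E_k$ with a subspace orthogonal to $E_M$. Then $\|\Pi_k\phi(\Pi_Nz)\|<\delta$ on $C$, and Corollary \ref{cor:criterion} applies.
\end{proof}

\appendix

\section{The wave kernel on a square and on a cube}\label{app:kernel}

Let $\mathcal E_t$ be the kernel of $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ on $\R^d$, for $t>0$. If $d=2$, it has density $\frac1{2\pi}(t^2-|x|^2)^{-1/2}$ on the disc $|x|<t$. If $d=3$, it is $\frac1{4\pi t}$ times the area measure of the sphere $|x|=t$. In both cases it is a positive measure of mass $t$.

Let $\gamma$ range over the group generated by the reflections in the faces of $Q$. Odd and even extension give, as measures on $Q$,
$$D_t(\cdot,y)=\sum_\gamma(\det\gamma)\,\mathcal E_t(\cdot-\gamma y),\qquad N_t(\cdot,y)=\sum_\gamma\mathcal E_t(\cdot-\gamma y).$$
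Only finitely many terms are non-zero. This shows that $|D_t|\le N_t$. The marginals of $N_t$ are as stated, because the operator $N_t$ is symmetric and $N_t1=t$.

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
The centres $\gamma x_a$ are pairwise distinct, since the $x_a$ are distinct points of an open fundamental domain.

If $d=3$, the spheres of radius $t$ about these centres meet one another in sets of zero area. So there is no cancellation, and $|\sum_a\sigma_aD_t(\cdot,x_a)|=\sum_aN_t(\cdot,x_a)$.

If $d=2$, all the measures have densities, and it suffices to show that the density of $\sum_a\sigma_aD_t(\cdot,x_a)$ is non-zero almost everywhere. Remove from $Q$ the finitely many circles of radius $t$ about the centres that meet it. On each remaining component the density is
$$f(x)=\frac1{2\pi}\sum_{c\in I}\pm\big(t^2-|x-c|^2\big)^{-1/2},$$
where $I$ is the set of centres whose open disc of radius $t$ contains the component. The set $I$ is finite, and it contains $x_1$ because $t$ exceeds the diameter of $Q$. The function $f$ is real analytic on the convex intersection $\Omega$ of these discs. Two distinct circles meet in at most two points, so some point of $\partial\Omega$ lies on exactly one of the circles with centre in $I$. Near that point $f$ is unbounded. Hence $f$ is not identically zero on $\Omega$, and its zero set has measure zero.
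\end{proof}

\section{Integer valued functions in $H^{1/2}$}\label{app:integer}

We show that $\varrho(v)=0$ implies $v=0$. This is an instance of the known fact that an integer valued function in $H^{1/2}$ is constant; see \cite{Br}.

If $\varrho(v)=0$, the odd periodic extension $f$ of $Uv/2\pi$ is integer valued and lies in $H^{1/2}(\T^d)$. Let $f_s$ be its translate by $s>0$ in the $r$-th direction. Then
$$\|f_s-f\|_{L^1}\le\|f_s-f\|_{L^2}^2=(2\pi)^d\sum_{n\in\Z^d}|e^{isn_r}-1|^2\,|\hat f(n)|^2=o(s)$$
by dominated convergence, since $|e^{isn_r}-1|^2\le2s|n_r|$. So every first derivative of $f$ vanishes in the sense of distributions. Being constant and odd, $f$ is zero, and therefore $Uv=0$.

This says that the $q$-coordinates of $v$ vanish. The function $\varrho$ does not see the $p$-coordinates at time $0$, and for this reason Section \ref{sec:cyl} is to be read with the following two conventions, which we now justify. First, in \eqref{eq:inj} the conclusion is $\|\Pi_kv^q\|\le\eta$, where $v^q$ is the $q$-part of $v$, and ``vanishes only at $v=0$'' means ``only if $v^q=0$''. The proof of Proposition \ref{prop:cyl} then applies word for word when $H_0$ is a smooth compactly supported function of the $q$-coordinates of $E_k$. It also applies when $H_0$ is any smooth function of these coordinates that is bounded and has a bounded Lipschitz gradient. Second, the general case of Proposition \ref{prop:cyl} is deduced from this one, as follows.

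The family of controls is invariant under translation in $\G$, so $h\in\g$ implies $h\circ S_t\in\g$. Hence $\g_\C$ contains $e^{i\ell}$ for every linear form
$$\ell(z)=a\big(q_j\cos|j|t+p_j\sin|j|t\big),\qquad a,t\in\R,$$
that is, for every real linear form $\ell$ on a single plane $(q_j,p_j)$. More generally, it contains $e^{i\ell}$ for every finite linear combination $\ell$ of the $q_j$, and for every such $\ell$ composed with some $S_t$. Let $\mathcal L$ be the set of linear forms $\ell$ on $E_k$ with $e^{i\ell}\in\g_\C$. It is closed, by Lemma \ref{lem:lie}. Since
$$\{e^{i\ell},e^{i\ell'}\}=-\{\ell,\ell'\}\,e^{i(\ell+\ell')},$$
it contains $\ell+\ell'$ whenever $\ell,\ell'\in\mathcal L$ and $\{\ell,\ell'\}\ne0$. It contains every $\sum_ja_jq_j$. If all the $a_j$ are non-zero, we may add the forms $b_jp_j$ with $b_j\neq0$ one at a time, the bracket at each step being $a_jb_j\ne0$. So $\mathcal L$ is dense, and hence it contains all linear forms on $E_k$. By Fourier inversion, the gradient of any $H_0\in C_c^\infty(E_k)$ is a uniform limit of gradients of finite linear combinations of the functions $e^{i\ell}$. Therefore $H_0\circ\Pi_k\in\g$, which is Proposition \ref{prop:cyl} in full.

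\end{document}
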